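\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.4em}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\po}{\operatorname{po}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\Be}{B_{\rm e}}
\newcommand{\Bn}{B_{\rm ne}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}

\title{Critical Windows and Limit Laws\\ for the Kemeny--Braess Paradox in Random Graphs}
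\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pair of vertices exhibits the Kemeny--Braess paradox if Kemeny's constant is larger when the pair is joined than when it is not. Bodirsky, Ciardo, and Kang proved that in $G(n,p)$, with expected degree $d$, paradoxical edges disappear at $d\sim C^*\log n$ and paradoxical nonedges at $d\sim2C^*\log n$, where $C^*=1/(1-\log2)$. They left the critical windows open.

We show that both windows have constant width and are centred at
\[
 C^*\bigl(\log n+\tfrac12\log\log n\bigr)
 \qquad\text{and}\qquad
 2C^*\bigl(\log n-\tfrac12\log\log n\bigr).
\]
In the first window, the number of paradoxical edges is asymptotically Poisson. In the second, the paradoxical nonedges correspond to the pairs with negative sum in an explicit Poisson point process. Below the windows we determine both numbers asymptotically. Connectivity is not required: the results hold for the giant component whenever $\liminf d>1$. We also find the laws of the last times at which the two paradoxes occur in the random graph process.

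The proof expands an exact perturbation formula to order $d^{-3}$. At this precision, the degree criterion for the paradox acquires a Gaussian correction.
\end{abstract}

\tableofcontents

\section{Introduction}

Braess's paradox is the observation that a network can be made slower by adding a connection to it. For the simple random walk on a connected graph $G$, a standard measure of slowness is \emph{Kemeny's constant} $\kappa(G)$, the mean time needed to hit a vertex sampled from the stationary distribution. This mean is the same for every starting vertex \cite{KS}. If $1=\lambda_1>\lambda_2\ge\lambda_3\ge\cdots$ are the eigenvalues of the transition matrix, then
\[
 \kappa(G)=\sum_{i\ge2}\frac1{1-\lambda_i};
\]
see \cite[\S3]{Lovasz}.

\paragraph*{Braess edges and nonedges.}
Kirkland and Zeng \cite{KZ} began the study of the paradox for this parameter. Following \cite{BCK}, we call a nonedge $uv$ \emph{$\kappa$-Braess} when $\kappa(G+uv)>\kappa(G)$, and an edge $e$ \emph{$\kappa$-Braess} when it is not a bridge and $\kappa(G-e)<\kappa(G)$.

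Let $G\sim G(n,p)$ and $d=(n-1)p$. Write $\Be=\Be(G)$ and $\Bn=\Bn(G)$ for the numbers of $\kappa$-Braess edges and nonedges of the largest component of $G$, and put $C^*=1/(1-\log2)$. Bodirsky, Ciardo, and Kang located the disappearance of the paradox to first order.

\begin{theorem}[\cite{BCK}]\label{thm:BCK}
Fix $\varepsilon>0$ and suppose that $d-\log n\to\infty$. Then whp\footnote{That is, with probability tending to one as $n\to\infty$.} $\Be>0$ if $d\le(C^*-\varepsilon)\log n$, and whp $\Be=0$ if $d\ge(C^*+\varepsilon)\log n$. The same holds for $\Bn$, with $2C^*$ in place of $C^*$.
\end{theorem}

They raised the question of the critical windows. There the change in $\kappa$ can have order $d^{-3}$, whereas their expansion has error $o(d^{-2})$.

\paragraph*{Contributions.}
We determine the probability of each paradox up to $o(1)$, for every $p=p(n)$ with $\liminf d>1$. Let $Z$ be a standard normal variable, and define
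\[
 \psi(x)=\E\,2^{\lceil x+Z\rceil-x},\qquad
 \Lambda=\frac{\psi(d)}{8\sqrt{2\pi}}\,n\sqrt d\,e^{-d/C^*},\qquad
 \mu=\frac{n}{\sqrt{\pi d}}\,e^{-d/(2C^*)}.
\]
The function $\psi$ has period one and Fourier coefficients $e^{w_j^2/2}/w_j$, where $w_j=\log2+2\pi\mathrm ij$. It is therefore not constant, although it stays within $2\cdot10^{-9}$ of its mean $1.834\ldots$.

\begin{theorem}[Limit law for Kemeny--Braess edges]\label{thm:edges}
Suppose that $\liminf d>1$. Then
\[
 \Pp(\Be=0)=e^{-\Lambda}+o(1).
\]
Moreover, the following hold.
\begin{enumerate}
\item If $\Lambda=O(1)$, the total variation distance between $\Be$ and $\Po(\Lambda)$ tends to zero.
\item If $\Lambda\to\infty$ and $d\to\infty$, then $\Be=(1+o(1))\Lambda$ whp.
\end{enumerate}
\end{theorem}

For nonedges, let $\xi_1<\xi_2<\cdots$ be the Poisson process on $\mathbb R$ whose expected number of points below $x$ is
\begin{equation}\label{eq:M}
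 M(x)=\mu\sum_{k\in\mathbb Z}2^{k-d/2}\,
 \Pp\Bigl(k+1-\frac d2+\frac Z{\sqrt2}\le x\Bigr)=\Theta(\mu2^x).
\end{equation}

\begin{theorem}[Limit law for Kemeny--Braess nonedges]\label{thm:nonedges}
Suppose that $\liminf d>1$. Then
\[
 \Pp(\Bn=0)=\int_{\mathbb R}e^{-M(|x|)}\,\mathrm dM(x)+o(1).
\]
Moreover, the following hold.
\begin{enumerate}
\item If $\mu=O(1)$, the total variation distance between $\Bn$ and $\#\{i<j:\xi_i+\xi_j<0\}$ tends to zero.
\item If $\mu\to\infty$ and $d\to\infty$, then whp
\[
 \Bn=(1+o(1))\,\frac\Lambda p\;\Pp\Bigl(|Z|\le\frac{2\log_2\mu}{\sqrt d}\Bigr).
\]
\end{enumerate}
\end{theorem}

The parameters $\Lambda$ and $\mu$ have order one precisely when $d$ is within $O(1)$ of
\[
 t_{\rm e}=C^*\bigl(\log n+\tfrac12\log\log n\bigr)
 \qquad\text{and}\qquad
 t_{\rm ne}=2C^*\bigl(\log n-\tfrac12\log\log n\bigr),
\]
respectively. This gives the optimal form of Theorem~\ref{thm:BCK}.

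\begin{corollary}
Suppose that $\liminf d>1$. Then $\Be>0$ whp if and only if $d-t_{\rm e}\to-\infty$, and $\Be=0$ whp if and only if $d-t_{\rm e}\to+\infty$. The same holds for $\Bn$ and $t_{\rm ne}$.
\end{corollary}

The first-moment prediction $\Lambda/p$ for $\Bn$ still has order $\sqrt{\log n}$ at $d=t_{\rm ne}$, so it misplaces the nonedge window. The Gaussian factor in Theorem~\ref{thm:nonedges}(ii) corrects this prediction over a range of width $\sqrt{\log n}$ below $t_{\rm ne}$.

The paradox is not a monotone property, so these results do not say when it disappears for good. Give each pair of vertices an independent uniform arrival time in $[0,n-1]$, and let $G_t$ consist of the pairs that have arrived by time $t$. Thus $G_d\sim G(n,p)$. Set
\[
 \tau_{\rm e}=\sup\{t:\Be(G_t)>0\},\qquad
 \tau_{\rm ne}=\sup\{t:\Bn(G_t)>0\}.
\]
Let $\theta=1.593\ldots$ be the positive root of $\theta=2(1-e^{-\theta})$. Let $\mathcal E$ be exponential with rate $\theta$ and independent of $Z$, and put $\psi^*(x)=\E\,2^{\lceil x+Z+\mathcal E\rceil-x}$. Finally, let $\xi_i(s)=\xi_i+N_i(s)-s/2$, where the $N_i$ are rate-one Poisson counting processes, independent of each other and of the points $\xi_i$.

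\begin{theorem}[Last occurrence of the paradox]\label{thm:process}
The differences $\tau_{\rm e}-t_{\rm e}$ and $\tau_{\rm ne}-t_{\rm ne}$ are bounded in probability, and the following hold.
\begin{enumerate}
\item If $d=t_{\rm e}+O(1)$, then $\Pp(\tau_{\rm e}\le d)=\exp\bigl(-\Lambda\psi^*(d)/\psi(d)\bigr)+o(1)$.
\item If $d=t_{\rm ne}+O(1)$, then
\[
 \Pp(\tau_{\rm ne}\le d)=\Pp\bigl(\xi_i(s)+\xi_j(s)\ge0\text{ for all }i<j\text{ and }s\ge0\bigr)+o(1).
\]
\end{enumerate}
\end{theorem}

Since $\psi^*>\psi$, the edge paradox disappears and then returns with probability bounded away from zero.

It remains to count when $d$ is bounded. For an infinite rooted tree $\cT$ with root $o$, let $p_j$ be the $j$-step return probability of the walk started at $o$, and put
\[
 g(\cT)=\frac1{d_o}\sum_{j\ge0}p_j,\qquad h(\cT)=\frac1{d_o}\sum_{j\ge0}jp_j .
\]
For independent Galton--Watson trees $\cT,\cT'$ with offspring law $\Po(c)$, let $\beta(c)$ be the probability that both are infinite and $2g(\cT)g(\cT')>h(\cT)+h(\cT')$.

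\begin{theorem}[Bounded expected degree]\label{thm:bounded}
If $d\to c\in(1,\infty)$, then $\beta(c)>0$, and whp
\[
 \Be=(\beta(c)+o(1))\frac{cn}2,\qquad \Bn=(\beta(c)+o(1))\frac{n^2}2 .
\]
\end{theorem}

\paragraph*{Proof strategy.}
Section~\ref{sec:formula} expresses the change in Kemeny's constant exactly in terms of Green's functions. Near the thresholds, its expansion shows that joining $u$ and $v$ increases $\kappa$ essentially when $x_u+x_v<0$, where
\begin{equation}\label{eq:score}
 x_u=1-\frac d2+\sum_{w\sim u}\frac d{d_w}
\end{equation}
is the \emph{score} of $u$. The expansion needs spectral information at $u$ and $v$ only. Section~\ref{sec:estimates} shows that vertices at which this information fails are too rare to affect the counts, even when the spectral gap is small. In Section~\ref{sec:windows}, the scores of vertices of degree about $d/2$ are shown to behave like independent lattice variables with Gaussian noise, which yields the limit laws. Section~\ref{sec:bounded} treats bounded $d$ by local convergence.

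\paragraph*{Related work.}
The closest work is \cite{BCK}. The first-order degree criterion and the harmonic sum in \eqref{eq:score} come from that paper, and our notion of tameness is a local variant of the one used there. Local sources of $\kappa$-Braess nonedges were found in \cite{KZ,Ciardo}, and the paradox for the spectral gap was studied in \cite{ERS}. Altafini et al.\ \cite{ABCMP} used the Sherman--Morrison--Woodbury identity to compute the effect of deleting an edge on $\kappa$; Lemma~\ref{lem:exact} is a formula of the same kind.

A Poisson process whose intensity comes from an integer degree, smoothed by Gaussian fluctuations of the second neighbourhood, was found by Alt, Ducatez, and Knowles \cite{ADK} for the extreme adjacency eigenvalues of $G(n,p)$. The same mechanism produces \eqref{eq:M}. Our count of connected sets with small boundary follows the approach to mixing times in \cite{FR,BKW}. For finer information on small Laplacian eigenvalues at fixed $d$, see \cite{HMT}.

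\paragraph*{Notation.}
The degree of a vertex $u$ is $d_u$. The largest component of $G$ is $\cC$, with ties broken by vertex labels. For a vertex set $U$, we write $\partial U$ for the set of edges leaving $U$, and $\operatorname{vol}(U)$ for the sum of its degrees. We put $\po_x(k)=e^{-x}x^k/k!$ and abbreviate $(S^j)_{xy}$ to $S^j_{xy}$. Logarithms without a subscript are natural. Standard binomial tail bounds are used as in \cite[Chapter~2]{JLR}.

\section{Preliminaries: An exact edge-perturbation formula}\label{sec:formula}

Let $X$ be a connected graph with $m\ge1$ edges, adjacency matrix $A$, and degree matrix $D$. Put $L=D-A$ and $S=D^{-1/2}AD^{-1/2}$. Let $\phi_i$ be orthonormal eigenvectors of $S$ for the eigenvalues $\lambda_i$. Since $\phi_1(x)=\sqrt{d_x/2m}$, we have
\begin{equation}\label{eq:moments}
 \sum_{i\ge2}\lambda_i^j\phi_i(x)\phi_i(y)=S^j_{xy}-\frac{\sqrt{d_xd_y}}{2m}\qquad(j\ge0).
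\end{equation}
Define
\[
 g_{xy}=\frac1{\sqrt{d_xd_y}}\sum_{i\ge2}\frac{\phi_i(x)\phi_i(y)}{1-\lambda_i},\qquad
 h_{xy}=\frac1{\sqrt{d_xd_y}}\sum_{i\ge2}\frac{\lambda_i\phi_i(x)\phi_i(y)}{(1-\lambda_i)^2}.
\]
For a nonedge $uv$, let $R=g_{uu}+g_{vv}-2g_{uv}\ge0$ and
\[
 Q_{uv}=(1+R)\bigl(\kappa(X+uv)-\kappa(X)\bigr).
\]
Thus $Q_{uv}>0$ exactly when $uv$ is a $\kappa$-Braess nonedge of $X$, or equivalently a $\kappa$-Braess edge of $X+uv$. In a disconnected graph, all these quantities refer to the component containing the vertices in question.

\begin{lemma}\label{lem:exact}
For every nonedge $uv$,
\[
 Q_{uv}=2g_{uu}g_{vv}-h_{uu}-h_{vv}+2\bigl(g_{uv}+h_{uv}-g_{uv}^2\bigr)-\eta,
\]
where $0\le\eta\le(1+R)(g_{uu}+g_{vv})/(m+1)$.
\end{lemma}

\begin{proof}
Let $\Gamma=(g_{xy})$ and $\mathbf d=D\one$. Then $\Gamma\mathbf d=0$, and $L\Gamma w=w$ for all $w\perp\one$. Every symmetric matrix $H$ with $LHw=w$ for all $w\perp\one$ satisfies
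\begin{equation}\label{eq:inverse}
 \kappa(X)=\tr(DH)-\frac{\mathbf d^\top H\mathbf d}{2m}.
\end{equation}
Indeed, the right-hand side equals $\frac1{4m}\sum_{x,y}d_xd_y(e_x-e_y)^\top H(e_x-e_y)$. This does not depend on the choice of $H$, and \eqref{eq:inverse} is immediate for $H=\Gamma$.

Put $f=\Gamma(e_u-e_v)$, $s=e_u+e_v$, and $H=\Gamma-ff^\top/(1+R)$. Direct multiplication shows that $H$ has the above property for the Laplacian $L+(e_u-e_v)(e_u-e_v)^\top$ of $X+uv$. Also $H\mathbf d=0$, and $0\preceq H\preceq\Gamma$ by Cauchy--Schwarz. The new degree vector is $\mathbf d+s$, so \eqref{eq:inverse} gives
\[
 \kappa(X+uv)-\kappa(X)=g_{uu}+g_{vv}-\frac{f^\top Df+f_u^2+f_v^2}{1+R}-\frac{s^\top Hs}{2m+2}.
\]
Since $(1-\lambda)^{-2}=(1-\lambda)^{-1}+\lambda(1-\lambda)^{-2}$, we have $f^\top Df=R+h_{uu}+h_{vv}-2h_{uv}$. From $f_u=g_{uu}-g_{uv}$ and $f_v=g_{uv}-g_{vv}$ we obtain
\[
 (1+R)(g_{uu}+g_{vv})-f_u^2-f_v^2=R+2g_{uv}+2(g_{uu}g_{vv}-g_{uv}^2).
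\]
The lemma follows, because $0\le s^\top Hs\le2(g_{uu}+g_{vv})$.
\end{proof}

We next expand this formula under two local hypotheses.

\begin{definition}\label{def:tame}
Let $X$ be a graph on $n$ vertices. A vertex $u$ is \emph{$K$-tame at scale $d$} if the following hold.
\begin{enumerate}
\item The component of $u$ has more than $n/2$ vertices, and
\[
 \sum_{i\ge2}\phi_i(u)^2\frac{|\lambda_i|^5}{(1-\lambda_i)^2}\le Kd^{-5/2}.
\]
\item The degrees of $u$ and of its neighbours lie in $[d/K,Kd]$.
\item No two vertices of $X$ have more than $K$ common neighbours.
\end{enumerate}
The vertex $u$ is \emph{plain at scale $d$} if its ball of radius two induces a tree, and every vertex at distance one or two from $u$ has degree within $d^{2/3}$ of $d$.
\end{definition}

Write $z_u=\sum_{w\sim u}(d/d_w-1)$, so that the score \eqref{eq:score} is $x_u=d_u+z_u+1-d/2$.

\begin{proposition}\label{prop:expansion}
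Fix $K$, and suppose that $d\to\infty$ and $d=O(\log n)$. Uniformly over nonedges $uv$ whose endpoints are $K$-tame at scale $d$, with degrees $a$ and $b$,
\[
 -\frac{abd}2\,Q_{uv}=a+b-d+\frac baz_u+\frac abz_v+\epsilon_{uv},\qquad\epsilon_{uv}=O(1).
\]
If $u$ and $v$ are also plain and at distance at least five, then $\epsilon_{uv}=4(a+b)/d-2+o(1)$.
\end{proposition}

\begin{proof}
On $[-1,1)$, the Taylor polynomials of degree four of $(1-\lambda)^{-1}$ and $\lambda(1-\lambda)^{-2}$ have error at most $9|\lambda|^5(1-\lambda)^{-2}$. By tameness, Cauchy--Schwarz, and \eqref{eq:moments}, for $x,y\in\{u,v\}$ we have
\[
 \sqrt{d_xd_y}\,g_{xy}=\sum_{j=0}^4S^j_{xy}+O(d^{-5/2}),\qquad
 \sqrt{d_xd_y}\,h_{xy}=\sum_{j=0}^4jS^j_{xy}+O(d^{-5/2}).
\]
Here $S_{xy}=0$ and $S^2_{uu}=(a+z_u)/(ad)=O(d^{-1})$, and similarly for $v$. There are $O(1)$ walks of length two from $u$ to $v$, and $O(d)$ walks of length three from $x$ to $y$. Hence $S^2_{uv}$ and $S^3_{xy}$ are $O(d^{-2})$. By H\"older's inequality, $\sum_{i\ge2}\phi_i(x)^2\lambda_i^4\le(4Kd^{-5/2})^{4/5}$, so also $S^4_{xy}=O(d^{-2})$.

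Substitute these expansions in Lemma~\ref{lem:exact}. The terms $g_{uv}^2$ and $\eta$ are $o(d^{-3})$, and we obtain the stated identity with
\begin{align*}
 \epsilon_{uv}={}&-d(S^2_{uu}+S^2_{vv})+\frac{bd}2(3S^3_{uu}+4S^4_{uu})+\frac{ad}2(3S^3_{vv}+4S^4_{vv})\\
 &-d\sqrt{ab}\sum_{j=2}^4(j+1)S^j_{uv}+o(1)=O(1).
\end{align*}
If $u$ and $v$ are at distance at least five, the last sum vanishes. If $u$ is plain, then $dS^2_{uu}=1+o(1)$, $S^3_{uu}=0$, and
\[
 S^4_{uu}=(S^2_{uu})^2+\frac1a\sum_{w\sim u}\frac1{d_w^2}\sum_{\substack{x\sim w\\x\ne u}}\frac1{d_x}=\frac{2+o(1)}{d^2}.
\]
The same holds at $v$, which proves the second assertion.
\end{proof}

\section{Random-graph estimates}\label{sec:estimates}

\subsection{An inverse spectral moment of the giant component}

We use the stability theorem of Bollob\'as, Janson, and Riordan.

\begin{theorem}[{\cite[Theorem~3.9]{BJR}}]\label{thm:BJR}
Suppose that $d\to c\in(1,\infty)$. For every $\delta>0$ there is $\delta'>0$ such that, whp, every graph obtained by deleting at most $\delta'n$ edges from $G$ has a component with at least $|\cC|-\delta n$ vertices.
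\end{theorem}

\begin{lemma}\label{lem:inverse}
Suppose that $d\to c\in(1,\infty]$. There is an isomorphism-invariant event $\mathcal A$ of probability $1-o(1)$, on which the largest component is unique, such that the eigenvalues of $\cC$ satisfy
\[
 \E\Bigl[\one_{\mathcal A}\sum_{i\ge2}(1-\lambda_i)^{-4}\Bigr]=O(nd^8).
\]
If $c=\infty$, then moreover $\Pp(\mathcal A^c)=O(n^{-9})$, we have $|\cC|>n/2$ on $\mathcal A$, and $\Pp(\mathcal A,\ u\notin\cC)=O(e^{-d/2})$ for each vertex $u$.
\end{lemma}

\begin{proof}
\emph{Step 1: small sets.} Since $xe^{1-x}<1$ for $x>1$, we can fix $\delta\in(0,1/4)$ such that
\[
 \rho:=e\,np\,\delta^{-\delta}e^{-(1-\delta)^2np}
\]
satisfies $\limsup\rho<1$. Call a connected set $U$ a \emph{trap} if $|U|\le\delta n$ and $|\partial U|\le\delta|U|$. For a given set of size $j\le\delta n$,
\[
 \Pp(|\partial U|\le\delta j)\le\delta^{-\delta j}\,\E\,\delta^{|\partial U|}\le\delta^{-\delta j}e^{-(1-\delta)^2jnp}.
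\]
This event is independent of the edges inside $U$. By counting spanning trees, the expected number of connected $j$-sets is at most $\binom njj^{j-2}p^{j-1}\le nj^{-2}(enp)^j$. Hence the expected number of vertices in traps of size $j$ is at most $n\rho^j$. The union $\mathcal U_j$ of all traps of size greater than $j$ therefore satisfies $\E|\mathcal U_j|=O(n\rho^j)$.

\emph{Step 2: the event $\mathcal A$.} We require that the largest component is unique and that, for a constant $\delta'>0$:
\begin{enumerate}[label=(\alph*)]
\item every set $U$ spans at most $10d|U|$ edges;
\item every partition of $\cC$ into two parts larger than $\delta n$ is crossed by at least $\delta'n$ edges.
\end{enumerate}
Condition (a) fails with probability at most $\sum_j(en/j)^j\bigl(ej/(20(n-1))\bigr)^{10dj}=O(n^{-9})$. For $c<\infty$, condition (b) follows whp from Theorem~\ref{thm:BJR}, since all other components have size $o(n)$.

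For $c=\infty$ we require, more strongly, that at least $n$ edges join any two disjoint sets larger than $\delta n$. This fails with probability at most $3^ne^{-\Omega(nd)}$. It implies that $|\cC|>n/2$ and that every other component is a trap. As $\rho\le e^{-d/2}$ for large $n$, the last assertions of the lemma follow.

\emph{Step 3: counting eigenvalues.} Work on $\mathcal A$, and fix $j\ge1$. Let $U\subseteq\cC\setminus\mathcal U_j$ be connected, with $|U|\le|\cC|/2$. Then $|\partial U|\ge1$ if $|U|\le j$, $|\partial U|>\delta|U|$ if $j<|U|\le\delta n$, and $|\partial U|\ge\delta'n$ otherwise. By (a), there is a constant $c_1>0$ such that
\[
 |\partial U|\ge\alpha_j\operatorname{vol}(U),\qquad\alpha_j=\frac{c_1}{dj}.
\]
Summing over components extends this to disconnected $U$. For a function $f$ supported on such a set, summing over the level sets of $f^2$ gives Cheeger's inequality in the form
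\[
 \alpha_jf^\top Df\le\sum_{xy\in E(\cC)}|f_x^2-f_y^2|\le\bigl(2f^\top Lf\cdot f^\top Df\bigr)^{1/2}.
\]
By taking positive and negative parts, $f^\top Lf\ge\frac12\alpha_j^2f^\top Df$ for every $f$ on $\cC$ that vanishes on $\mathcal U_j$ and has median zero.

The median, defined as the mean of the middle order statistics, is continuous and odd. Thus every space of functions of dimension $|\mathcal U_j|+2$ contains a nonzero $f$ of this kind. Consequently at most $|\mathcal U_j|$ indices $i\ge2$ have $1-\lambda_i<\alpha_j^2/2$, and
\[
 \sum_{i\ge2}(1-\lambda_i)^{-4}\le16\alpha_1^{-8}n+16\sum_{j\ge1}\alpha_{j+1}^{-8}|\mathcal U_j|.
\]
By Step 1, the right-hand side has expectation $O(nd^8)$.
\end{proof}

\subsection{Tameness and the dense regime}

The next result is a special case of a theorem of Le, Levina, and Vershynin, which builds on work of Feige and Ofek \cite{FO}.

\begin{theorem}[{\cite[Theorem~2.1]{LLV}}]\label{thm:LLV}
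There is an absolute constant $C$ such that, for $r\ge1$, the following holds with probability at least $1-n^{-r}$. Delete from $G$ all edges meeting any set of at most $10/p$ vertices. If the resulting graph has adjacency matrix $A'$ and maximum degree $\Delta'$, then
\[
 \|A'-\E A\|_{\rm op}\le Cr^{3/2}\bigl(\sqrt{np}+\sqrt{\Delta'}\bigr).
\]
\end{theorem}

\begin{lemma}\label{lem:tame}
There is an absolute constant $K$ such that, if $d\to\infty$ and $d\le7\log n$, a given vertex of $G$ is $K$-tame at scale $d$ with probability $1-O(e^{-d/3})$.
\end{lemma}

\begin{proof}
Choose $K_0$ so that a vertex has degree outside $[d/K_0,K_0d]$ with probability at most $e^{-0.9d}$, also conditionally on the presence of one given edge. Let $U$ be the set of such vertices. Condition (ii) of Definition~\ref{def:tame} fails with probability $O(de^{-0.9d})$, and by Markov's inequality so does $|U|\le10/p$. Condition (iii) fails with probability at most $n^2(np^2)^K\le n^{-3}\le e^{-d/3}$ when $K\ge6$.

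Let $\mathcal A'$ be the intersection of $\mathcal A$, the event $|U|\le10/p$, and the event of Theorem~\ref{thm:LLV} with $r=3$. On $\mathcal A'$, the restriction of $A-p\one\one^\top$ to the complement of $U$ has norm $O(\sqrt d)$. Hence the matrix $S$ of $\cC$ is the sum of a matrix of rank at most $2|U|+1$ and a matrix of norm at most $K'd^{-1/2}$, where $K'$ is absolute. So the set $I=\{i\ge2:|\lambda_i|>K'd^{-1/2}\}$ has at most $2|U|$ elements.

The indices outside $I$ contribute $O(d^{-5/2})$ to the sum in condition (i). For the others, symmetry, Cauchy--Schwarz, and Lemma~\ref{lem:inverse} give
\[
 \E\Bigl[\one_{\mathcal A',\,u\in\cC}\sum_{i\in I}\frac{\phi_i(u)^2}{(1-\lambda_i)^2}\Bigr]
 \le\frac1n\bigl(2\E|U|\cdot O(nd^8)\bigr)^{1/2}=O(d^4e^{-0.45d}).
\]
Their contribution thus exceeds $d^{-5/2}$ with probability $O(e^{-d/3})$. Lemma~\ref{lem:inverse} also supplies the requirement on the component of $u$.
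\end{proof}

The exponent in this lemma will suffice because $1/3>1/C^*=0.306\ldots$. For larger degrees we need estimates that hold at all times simultaneously.

\begin{lemma}\label{lem:uniform}
There are absolute constants $K$ and $K_1\ge8$ such that whp both of the following hold.
\begin{enumerate}
\item For all $t\in[3\log n,K_1\log n]$, every vertex is $K$-tame at scale $t$ in $G_t$, and in $G_t-e$ for every edge $e$.
\item For all $t\ge K_1\log n$, we have $\Be(G_t)=\Bn(G_t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[0,n-1]$ into fewer than $n^5$ intervals of length $n^{-4}$. Whp no interval contains two arrival times. Every $G_t$ then equals the graph at an adjacent grid point, so bounds that fail with probability $O(n^{-6})$ at a fixed time can be imposed at all times.

We impose Theorem~\ref{thm:LLV} with $r=6$ and no deleted edges. Fix a small $\varepsilon>0$, and write $p_t=t/(n-1)$. By Chernoff's bound, if $K_1$ is large enough, we may also assume that for $t\ge K_1\log n$ all degrees lie within $\varepsilon t$ of $t$ and all codegrees are at most $(p_t+\varepsilon)t$. Finally, union bounds show that whp the minimum degree at time $3\log n$ is at least $\frac12\log n$, and all codegrees at time $K_1\log n$ are at most three.

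Let $t\ge3\log n$, and let $X$ be $G_t$ or $G_t-e$. By monotonicity, all degrees of $X$ are $\Theta(t)$. Deleting an edge changes $A$ by a matrix of norm one, so $\|A-p_t\one\one^\top\|_{\rm op}=O(\sqrt t)$. Hence $S$ is within $O(t^{-1/2})$ of a matrix of rank one. It follows that $X$ is connected and $\max_{i\ge2}|\lambda_i|=O(t^{-1/2})$, which proves (i).

Now let $t\ge K_1\log n$, and let $uv$ be a nonedge of $X$ with codegree $q$. Expanding to second order and using \eqref{eq:moments}, we get $g_{uu}=1/d_u+O(t^{-3/2})$ and
\[
 h_{uu}=\frac{2S^2_{uu}}{d_u}-\frac3{2m}+O(t^{-5/2}),\qquad
 g_{uv}+h_{uv}=\frac{3S^2_{uv}}{\sqrt{d_ud_v}}-\frac6{2m}+O(t^{-5/2}).
\]
Since $t^2/2m=p_t+O(\varepsilon)$, Lemma~\ref{lem:exact} gives
\[
 t^2Q_{uv}\le2-2(2-3p_t)+2\Bigl(\frac{3q}t-6p_t\Bigr)+O(\varepsilon)+o(1)\le-2+O(\varepsilon)+o(1).
\]
The constant in $O(\varepsilon)$ is absolute, so a sufficiently small $\varepsilon$ yields (ii).
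\end{proof}

From now on, \emph{tame} means $K$-tame for one constant $K$ that works in both lemmas.

\section{The two critical windows}\label{sec:windows}

Throughout this section $G=G_d$, and $T\ge0$ is a fixed time horizon. The static theorems use $T=0$. Until Section~\ref{sec:proofs}, we assume that $d\to\infty$ and $d\le K_1\log n$. Implicit constants may depend on $T$. At time $t$, tameness, plainness, $z_u(t)$, and $x_u(t)$ are taken at scale $t$.

For a pair $uv$, all these notions refer to $G_t-uv$. The \emph{type} of the pair is the pair $(a,b)$ of degrees of $u$ and $v$ in $G_d-uv$. Let $\mathcal B_{uv}$ be the event that, at some $t\in[d,d+T]$, both $u$ and $v$ are tame and $Q_{uv}>0$. The type and the event $\mathcal B_{uv}$ are independent of the arrival time of $uv$.

\subsection{A first-moment bound}

\begin{lemma}\label{lem:first}
Uniformly in $a,b\ge0$,
\[
 n^2\,\Pp\bigl(\mathcal B_{uv},\ uv\text{ has type }(a,b)\bigr)
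 =O\bigl(\mu^2\sqrt d\;2^{-|a+b-d|}\po_{d/2}(a)\bigr)
 =O\bigl(\mu^22^{-|a+b-d|}\bigr).
\]
\end{lemma}

\begin{proof}
By tameness we may assume $a,b\le2Kd$. Let $s_u$ be the sum of the degrees of the neighbours of $u$ in $G_{d+T}-uv$, and put $y_u=s_u/d-a$. The inequality $t/x-1\ge1-x/t$ gives $z_u(t)\ge-y_u$ throughout $[d,d+T]$. Define $y_v$ in the same way. By Proposition~\ref{prop:expansion}, there is a constant $C_1$ such that $\mathcal B_{uv}$ implies
\begin{equation}\label{eq:necessary}
 a+b-d\le C_1\bigl(1+\max\{0,y_u,y_v\}\bigr).
\end{equation}

Condition on the arrival times of all pairs meeting $\{u,v\}$, and let $a'$ be the degree of $u$ in $G_{d+T}-uv$. Then $s_u\le2a'+Y$, where $Y$ is a sum of independent Bernoulli variables with weights one or two, and $\E Y\le a'(d+T)$. For fixed $\gamma>0$, the conditional expectation of $e^{\gamma s_u/d}$ is therefore at most $\exp(a'(\gamma+O(1/d)))$. Given the type, $a'-a$ is binomial with bounded mean. Hence $\E[e^{\gamma y_u}\mid a,b]=O(1)$, and likewise for $v$. Taking $\gamma=C_1\log4$ and using \eqref{eq:necessary}, we find
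\[
 \Pp(\mathcal B_{uv}\mid a,b)=O\bigl(\min\{1,4^{d-a-b}\}\bigr).
\]
The probability of the type $(a,b)$ is at most
\[
 2\po_d(a)\po_d(b)=2e^{-d/C^*}2^{a+b-d}\po_{d/2}(a)\po_{d/2}(b).
\]
Multiply these bounds, and use $\max_k\po_{d/2}(k)=O(d^{-1/2})$.
\end{proof}

The identity $\po_d(k)=2^ke^{-d/2}\po_{d/2}(k)$ also gives
\begin{equation}\label{eq:mindeg}
 \Pp\bigl(\min_ud_u\le d/2-x\bigr)=O(\mu2^{-x})\qquad(x\ge0).
\end{equation}

\begin{corollary}\label{cor:tail}
For every $d\in[3\log n,n-1]$, with absolute implicit constants,
\begin{align*}
 \Pp\bigl(\Be(G_t)>0\text{ for some }t\ge d\bigr)&=O(\Lambda)+o(1),\\
 \Pp\bigl(\Bn(G_t)>0\text{ for some }t\ge d\bigr)&=O(\mu+\mu^2)+o(1).
\end{align*}
\end{corollary}

\begin{proof}
Intersect with the event of Lemma~\ref{lem:uniform}, so that only times up to $K_1\log n$ matter. Apply Lemma~\ref{lem:first} with $T=1$. The probability of a $\kappa$-Braess edge during $[d,d+1]$ is $O(p\mu^2\sqrt d)=O(\Lambda)$. For nonedges, use \eqref{eq:mindeg} with $x=0$ and sum over the types with $a,b\ge d/2$; this gives $O(\mu+\mu^2)$. The corresponding bounds for the subsequent unit intervals decrease geometrically.
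\end{proof}

\subsection{The scores of low-degree vertices}

Define
\[
 W=\{k\in\mathbb Z:|k-d/2|\le d^{3/5}\},\qquad\nu_k=\mu\,2^{k-d/2}e^{-(k-d/2)^2/d}.
\]

\begin{lemma}\label{lem:local}
Fix distinct vertices $u_1,\dots,u_r$, and obtain $G_t^\circ$ from $G_t$ by deleting the edges among them. Uniformly in $k_1,\dots,k_r\in W$, their degrees in $G_d^\circ$ equal $k_1,\dots,k_r$ with probability $(1+o(1))\prod_i(\nu_{k_i}/n)$. Conditionally on this event, the following hold uniformly for the graphs $G_t^\circ$, $t\in[d,d+T]$.
\begin{enumerate}
\item Whp, at all these times, the $u_i$ are plain and at pairwise distances at least five.
\item The variables $z_{u_i}(d)$ and the processes counting new edges at the $u_i$ converge jointly in distribution to independent $N(0,\frac12)$ variables and rate-one Poisson processes.
\item For each $i$, $\sup_t|z_{u_i}(t)-z_{u_i}(d)|\to0$ in probability.
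\end{enumerate}
\end{lemma}

\begin{proof}
The degrees are independent $\Bin(n-r,p)$ variables. For $k\in W$, Stirling's formula gives
\[
 \Pp(\Bin(n-r,p)=k)\sim\po_d(k)\sim(\pi d)^{-1/2}\exp\bigl(-d+k-k\log(k/d)\bigr)\sim\nu_k/n.
\]
In the last step the exponent is expanded around $k=d/2$, with cubic error $O(d^{-1/5})$.

(i) Explore $G^\circ_{d+T}$ from the $u_i$, exposing all edges at vertices of depth at most two. Whp $O(d^3)$ vertices are reached, and none is reached twice. For each of the $O(d^2)$ vertices at depth one or two, the degrees at times $d$ and $d+T$ are within $\frac12d^{2/3}$ of $d$, except with probability $e^{-\Omega(d^{1/3})}$. A union bound and monotonicity give (i).

(ii) Condition on the neighbourhoods of the $u_i$ at time $d$. Whp they are disjoint and their union spans no edge. The numbers of edges from their members to the remaining vertices are independent $\Bin(n-O(d),p)$ variables. We may therefore couple the degrees of these neighbours, whp, with independent copies of $1+Y$, where $Y\sim\Po(d)$.

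The variable $\zeta=\sqrt d\,(d/(1+Y)-1)$ has mean $-\sqrt d\,e^{-d}$ and converges in distribution to $N(0,1)$. Its fourth moment is bounded, since $|\zeta|\le2|Y+1-d|/\sqrt d$ when $Y\ge d/2$, while $|\zeta|\le d^{3/2}$ always. Under the coupling, $z_{u_i}(d)$ is $d^{-1/2}$ times a sum of $k_i\sim d/2$ copies of $\zeta$. Lyapunov's theorem gives the normal limits. The processes counting new edges are mutually independent, depend on $G_d^\circ$ only through the $k_i$, and converge to Poisson processes.

(iii) By (i) and (ii), the new neighbours of $u_i$ contribute $o(1)$ to $z_{u_i}(t)$ whp. Suppose that an old neighbour $w$ gains $\Delta_w(s)$ edges by time $d+s$. By (i), its contribution changes by
\[
 \frac{d+s}{d_w+\Delta_w(s)}-\frac d{d_w}=\frac{s-\Delta_w(s)}d+O\bigl((s+\Delta_w(s))d^{-4/3}\bigr).
\]
For each fixed $s$, Chebyshev's inequality gives $\sum_w\Delta_w(s)=k_is+o(d)$ whp. By monotonicity this holds uniformly for $s\in[0,T]$, and (iii) follows.
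\end{proof}

Take $r=2$, and condition on a type in $W^2$. Both degrees remain $(\frac12+o(1))d$, and $z_u,z_v$ remain bounded in probability. Proposition~\ref{prop:expansion} shows that whp
\begin{equation}\label{eq:criterion}
 -\tfrac12\,t\,d_ud_v\,Q_{uv}=x_u(t)+x_v(t)+o(1)
\end{equation}
at every $t\in[d,d+T]$ at which $u$ and $v$ are tame.

Fix $J\ge1$. We always let $n\to\infty$ first and $J\to\infty$ afterwards; constants depend on $J$ only where this is indicated. Call a type $(a,b)$ \emph{admissible} if $a,b\in W$ and $|a+b-d|\le J$. Let $\mathcal S_{uv}$ be the event that $uv$ has admissible type, both endpoints are plain at time $d$, and
\[
 \inf_{d\le t\le d+T}\bigl(x_u(t)+x_v(t)\bigr)<0.
\]
Let $N$ be a rate-one Poisson process independent of $Z$, and put $\mathcal E_T=\sup_{0\le s\le T}(s-N(2s))$. Given an admissible type, Lemma~\ref{lem:local} shows that the infimum is asymptotically distributed as $a+b+2-d+Z-\mathcal E_T$. This variable has a bounded density. Together with \eqref{eq:criterion}, this gives, uniformly over admissible types,
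\begin{gather}
 \Pp(\mathcal S_{uv}\mid a,b)=\pi_T(a+b)+o(1),\qquad\pi_T(j):=\Pp(j+2-d+Z<\mathcal E_T),\label{eq:pi}\\
 \Pp\bigl(\mathcal B_{uv}\triangle\mathcal S_{uv},\ u\text{ and }v\text{ are tame throughout }[d,d+T]\bigm|a,b\bigr)=o(1).\label{eq:discrepancy}
\end{gather}
For fixed $J$, the probabilities $\pi_T(a+b)$ in \eqref{eq:pi} are bounded away from zero.

We record two sums. For $|j-d|\le J$ and $a,j-a\in W$,
\begin{equation}\label{eq:gauss}
 \nu_a\nu_{j-a}\sim\mu^22^{j-d}e^{-2(a-d/2)^2/d},\qquad\text{so}\qquad
 \sum_a\nu_a\nu_{j-a}\sim\mu^22^{j-d}\sqrt{\pi d/2}.
\end{equation}
Also, $\sum_{j<y}2^j=2^{\lceil y\rceil}$ and $0\le\mathcal E_T\le T$, so
\begin{equation}\label{eq:psi}
 \sum_{|j-d|\le J}2^{j-d}\pi_T(j)=\tfrac14\psi_T(d)+O(2^{-J}),\qquad
 \psi_T(x):=\E\,2^{\lceil x+Z+\mathcal E_T\rceil-x}.
\end{equation}

\subsection{Counting edges and nonedges}

Let $\Be^T$ be the number of pairs that are $\kappa$-Braess edges of the largest component at some time in $[d,d+T]$. Define $\Bn^T$ likewise, and put $\Lambda_T=\Lambda\psi_T(d)/\psi(d)$.

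\begin{proposition}\label{prop:edges}
Suppose that $d\le7\log n$, and that $T=0$ or $d\ge3\log n$. If $\Lambda=\Theta(1)$, the total variation distance between $\Be^T$ and $\Po(\Lambda_T)$ tends to zero. If $\Lambda\to\infty$, then $\Be^T/\Lambda_T\to1$ in probability.
\end{proposition}

\begin{proof}
Let $Y$ count the edges $uv$ of $G_d$ for which $\mathcal S_{uv}$ holds. By Lemma~\ref{lem:local}, \eqref{eq:pi}, \eqref{eq:gauss}, and \eqref{eq:psi},
\[
 \E Y=\frac{nd}2\cdot\frac{\mu^2}{n^2}\sqrt{\frac{\pi d}2}\,\Bigl(\frac{\psi_T(d)}4+O(2^{-J})+o(1)\Bigr)
 =\bigl(1+O(2^{-J})+o(1)\bigr)\Lambda_T.
\]

We compare $Y$ with $\Be^T$. If $d\ge3\log n$, then whp all pairs have tame endpoints throughout, by Lemma~\ref{lem:uniform}. If $T=0$, note that $G-uv$ has the law of $G$ conditioned on an event of probability $1-p$. Lemma~\ref{lem:tame} then bounds the expected number of edges with an endpoint that is not tame by $O(nde^{-d/3})=o(\Lambda)$.

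Every other pair counted by exactly one of $Y$ and $\Be^T$ is of one of three kinds.
\begin{itemize}
\item It arrives during $(d,d+T]$ and satisfies $\mathcal B_{uv}$. By Lemma~\ref{lem:first}, the expected number is $O(\Lambda/d)$.
\item It is an edge of $G_d$ of inadmissible type satisfying $\mathcal B_{uv}$. Then $|a+b-d|>J$ or $|a-d/2|>d^{3/5}-J$. By the same lemma, the expected number is $(O(2^{-J})+o(1))\Lambda$.
\item It is an edge of $G_d$ of admissible type satisfying $\mathcal B_{uv}\triangle\mathcal S_{uv}$. By \eqref{eq:discrepancy} and \eqref{eq:gauss}, the expected number is $o(\Lambda)$.
\end{itemize}

The edges counted by $Y$ form an induced matching of $G_d$. Indeed, their endpoints have degree $(\frac12+o(1))d$, while by plainness every other neighbour of an endpoint has degree $(1+o(1))d$. Given $r$ disjoint pairs, the graph $G_d$ induces exactly these edges on their endpoints with probability $(1+o(1))p^r$. Conditionally, whp no further edge arrives among the endpoints by time $d+T$. These events are independent of the graphs $G_t^\circ$ of Lemma~\ref{lem:local} for the $2r$ endpoints. By part (i) of that lemma, whp their scores and plainness can be read off from $G_t^\circ$. Parts (ii) and (iii) then give
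\[
 \E\bigl[Y(Y-1)\cdots(Y-r+1)\bigr]=(1+o(1))(\E Y)^r
\]
for every fixed $r$. Apply the method of moments when $\Lambda=\Theta(1)$, and Chebyshev's inequality when $\Lambda\to\infty$. Then let $J\to\infty$.
\end{proof}

Paradoxical nonedges can share endpoints, which leads to a different law.

\begin{proposition}\label{prop:critical}
If $\mu=\Theta(1)$, the total variation distance between $\Bn^T$ and
\[
 \#\Bigl\{i<j:\inf_{0\le s\le T}\bigl(\xi_i(s)+\xi_j(s)\bigr)<0\Bigr\}
\]
tends to zero.
\end{proposition}

\begin{proof}
Passing to a subsequence, assume that $\mu$ and the fractional part of $d/2$ converge. Since $d\sim2C^*\log n$, whp all vertices are tame throughout $[d,d+T]$.

Let $\mathcal V$ be the set of vertices whose degree in $G_d$ is within $2J$ of $d/2$. By \eqref{eq:mindeg}, all degrees exceed $d/2-J$, except with probability $O(2^{-J})$. By Lemma~\ref{lem:first}, the expected number of pairs satisfying $\mathcal B_{uv}$ with $a>d/2-J$ and $b>d/2+2J$ is $O(2^{-J})$. Hence all pairs counted by $\Bn^T$ lie in $\mathcal V$, except with probability $O(2^{-J})+o(1)$.

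The process $(\xi_i)$ is a superposition of independent Poisson processes, one for each $k$ in \eqref{eq:M}. By the Gaussian tail bound, the same two estimates allow us to discard those with $|k-d/2|>2J$.

Mark each $u\in\mathcal V$ with $d_u-\lfloor d/2\rfloor$, with $z_u(d)$, and with the process counting its new edges. For fixed $r$, the expected number of $r$-tuples of $\mathcal V$ spanning an edge of $G_{d+T}$ is $O_J(p)=o(1)$. By Lemma~\ref{lem:local}, the factorial moment measures of the marks thus converge to the product powers of a finite measure. The marks therefore converge to a Poisson process. It has asymptotic mass $\mu2^{k-d/2}$ at degree $k$, and its other coordinates are independent, with the laws in Lemma~\ref{lem:local}(ii). By Lemma~\ref{lem:local}(iii), the scores of the vertices of $\mathcal V$ are asymptotically the retained paths $\xi_i(s)$.

The expected number of pairs in $\mathcal V$ is $O_J(1)$, so whp \eqref{eq:criterion} holds for all of them. In the limit, almost surely no pair of paths has a sum with infimum exactly zero. Hence the two truncated counts have the same limiting distribution. Let $J\to\infty$.
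\end{proof}

\begin{proposition}\label{prop:many}
If $\mu\to\infty$, then $\Bn/\Xi\to1$ in probability, where
\[
 \Xi=\frac\Lambda p\,\Pp\bigl(|Z|\le2d^{-1/2}\log_2\mu\bigr).
\]
\end{proposition}

\begin{proof}
Take $T=0$, and note that $d\le7\log n$ for large $n$. Let $\ell$ be the largest number in $[0,d^{3/5}]$ with $\mu2^{-\ell}e^{-\ell^2/d}\ge1$. Then $\ell\sim\min\{\log_2\mu,d^{3/5}\}\to\infty$, and
\[
 \Xi\sim\frac\Lambda p\,\Pp\bigl(|Z|\le2\ell/\sqrt d\bigr)=\Theta\bigl(\mu^2\min\{\ell,\sqrt d\}\bigr).
\]
In particular $\mu^2=o(\Xi)$. Let $Y$ count the nonedges that satisfy $\mathcal S_{uv}$ and have both degrees at least $d/2-\ell$. Up to $O(J)$ terms, this restricts the sum in \eqref{eq:gauss} to $|a-d/2|\le\ell$. Therefore $\E Y=(1+O(2^{-J})+o(1))\Xi$.

\emph{Concentration of $Y$.} By plainness, no edge joins two endpoints of counted pairs. Lemma~\ref{lem:local} with $r=4$ shows that disjoint pairs contribute $(1+o(1))(\E Y)^2$ to $\E Y^2$. Admissible types satisfy $\nu_a\nu_b\le2^J\mu^2$. By the case $r=3$, pairs sharing one vertex therefore contribute
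\[
 O_J\Bigl(\mu^4\sum_{a\in W,\ a\ge d/2-\ell}\nu_a^{-1}\Bigr)=O_J(\mu^4)=o(\Xi^2).
\]
Here we used that $\nu_a\ge1$ in this range and $\nu_{a+1}/\nu_a=2+o(1)$. The diagonal contributes $\E Y=o(\Xi^2)$. Thus $Y/\E Y\to1$ in probability.

\emph{Comparison with $\Bn$.} By Lemma~\ref{lem:tame}, the expected number of nonedges with an endpoint that is not tame is $O(n^2e^{-d/3})=o(\Xi)$. For the other nonedges, order the degrees so that $a\le b$.

Suppose first that $a\ge d/2-\ell$. Admissible types contribute $o(\Xi)$ to the expected discrepancy, by \eqref{eq:discrepancy}. For each value $j=a+b$ there are at most $\ell+|j-d|+1$ choices of $a$. By Lemma~\ref{lem:first}, the types with $|j-d|>J$ therefore contribute
\[
 O\Bigl(\mu^2\sum_{|j-d|>J}2^{-|j-d|}\min\{\sqrt d,\ \ell+|j-d|+1\}\Bigr)=O(J2^{-J}\Xi).
\]
Only $O_J(1)$ inadmissible types remain, and they contribute $O_J(\mu^2)=o(\Xi)$.

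Now suppose that $a<d/2-\ell$. If $\ell=d^{3/5}$, Lemma~\ref{lem:first} bounds the contribution by $o(\mu^2)$. Otherwise, the expected number of vertices of degree $\lceil d/2-\ell\rceil$ is $O(1)$. Below $d/2$, lowering the degree by one multiplies this expectation by at most $\frac12+o(1)$. Choose $\omega\to\infty$ with $\omega=o(\min\{\ell,\sqrt d\})$. Then whp no vertex has degree below $d/2-\ell-\omega$, and the remaining values of $a$ contribute $O(\omega\mu^2)=o(\Xi)$.

Markov's inequality, followed by $J\to\infty$, completes the proof.
\end{proof}

\subsection{Proofs of the limit theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:edges} and~\ref{thm:nonedges}]
By passing to subsequences, assume that $d$, $\Lambda$, and $\mu$ converge in $[0,\infty]$. Parts (i) and (ii) of Theorem~\ref{thm:edges} follow from Proposition~\ref{prop:edges} with $T=0$, unless $\Lambda\to0$. In that case $d\ge3\log n$ eventually, and Corollary~\ref{cor:tail} applies. Parts (i) and (ii) of Theorem~\ref{thm:nonedges} follow from Propositions~\ref{prop:critical} and~\ref{prop:many}, unless $\mu\to0$. In that case both counts vanish whp, by Corollary~\ref{cor:tail} and because $M(0)\to0$.

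Integrating over the position of the smallest point gives
\[
 \Pp(\xi_1+\xi_2\ge0)=\int_{\mathbb R}e^{-M(|x|)}\,\mathrm dM(x).
\]
This probability tends to zero when $\mu\to\infty$, because then whp $\xi_2<0$. The formulae for $\Pp(\Be=0)$ and $\Pp(\Bn=0)$ follow when $d\to\infty$. If $d$ has a finite limit, then $\Lambda,\mu\to\infty$, and they follow from Theorem~\ref{thm:bounded}, which is proved independently in Section~\ref{sec:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Corollary~\ref{cor:tail} bounds the upper tails of $\tau_{\rm e}-t_{\rm e}$ and $\tau_{\rm ne}-t_{\rm ne}$, and the two theorems just proved bound the lower tails.

(i) By Corollary~\ref{cor:tail} at time $d+T$, and by Proposition~\ref{prop:edges},
\[
 \Pp(\tau_{\rm e}\le d)=e^{-\Lambda_T}+O(e^{-T/C^*})+o(1),
\]
with an implicit constant independent of $T$. By the choice of $\theta$, the process $e^{\theta(s-N(2s))}$ is a martingale. It has no upward jumps and tends to zero, so optional stopping gives $\Pp(\mathcal E_\infty\ge x)=e^{-\theta x}$. Almost surely $\mathcal E_T=\mathcal E_\infty$ for large $T$, and $\E\,2^{\mathcal E_\infty}<\infty$ because $\theta>\log2$. Hence $\psi_T\to\psi^*$ uniformly. Let $T\to\infty$.

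(ii) Similarly, $\Pp(\tau_{\rm ne}\le d)=\Pp(\Bn^T=0)+O(e^{-T/(2C^*)})+o(1)$. Take $T$ to be an integer. If $\xi_i(s)<0$ for some $s\ge T$, then $\xi_i(j)<1/2$ for some integer $j\ge T$. By \eqref{eq:M}, the probability that this happens for some $i$ is
\[
 O\Bigl(\sum_{j\ge T}\E\,2^{j/2-N(j)}\Bigr)=O(e^{-T/(2C^*)}).
\]
Apply Proposition~\ref{prop:critical} and let $T\to\infty$.
\end{proof}

\section{The bounded-degree regime}\label{sec:bounded}

We use the standard local description of $G$ when $d\to c\in(1,\infty)$; see \cite[Chapter~2]{vdH}. The balls of fixed radius around finitely many given vertices are whp disjoint. Jointly with the indicators that these vertices lie in $\cC$, they converge in distribution to the balls in independent $\Po(c)$ Galton--Watson trees, together with the indicators that these trees are infinite.

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
\emph{Step 1: convergence of $Q_{uv}$.} Fix $u\ne v$. For $u\in\cC$, let
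\[
 \sigma_u=\sum_{i\ge2}\phi_i(u)^2\delta_{\lambda_i},\qquad\omega_u=\int(1-\lambda)^{-4}\,\mathrm d\sigma_u.
\]
By Lemma~\ref{lem:inverse} and symmetry, $\omega_u$ is bounded in probability on $\{u\in\cC\}$. By \eqref{eq:moments}, the moments of $\sigma_u$ converge jointly in distribution to the return probabilities $p_j$ of $\cT$. These are the moments of the spectral measure $\sigma_\cT$ of the walk at the root, a probability measure on $[-1,1]$. Lower semicontinuity gives $\int(1-\lambda)^{-4}\,\mathrm d\sigma_\cT<\infty$ almost surely when $\cT$ is infinite. By Abel summation, $d_og(\cT)$ and $d_oh(\cT)$ are then the integrals of $(1-\lambda)^{-1}$ and $\lambda(1-\lambda)^{-2}$ against $\sigma_\cT$. In particular, they are finite.

For each $\varepsilon>0$, both integrands can be approximated on $[-1,1)$ by polynomials, with error at most $\varepsilon(1-\lambda)^{-4}$: truncate them near $1$ and apply the Weierstrass theorem. For $x,y\in\{u,v\}$, this changes $g_{xy}$ and $h_{xy}$ by at most $\varepsilon\sqrt{\omega_x\omega_y}$. By \eqref{eq:moments}, the polynomial versions are determined up to $o(1)$ by balls of bounded radius, and they are $o(1)$ whp when $x\ne y$. Lemma~\ref{lem:exact} now shows that, on $\{u,v\in\cC\}$ and jointly with the balls around $u$ and $v$, the variable $Q_{uv}$ converges in distribution to
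\[
 Q=2g(\cT)g(\cT')-h(\cT)-h(\cT').
\]

\emph{Step 2: $Q$ has no atoms.} Suppose that $\cT$ is infinite. Let $\gamma(w)>0$ be the expected number of visits to $w$ by the walk from the root, divided by $d_w$. Reversibility gives
\[
 g(\cT)=\gamma(o),\qquad g(\cT)+h(\cT)=\sum_wd_w\gamma(w)^2.
\]
The number $\gamma(w)$ is also the expected number of traversals of any one edge directed out of $w$. Erasing excursions to leaves therefore shows that attaching leaves does not alter $\gamma$, and that a new leaf has the value of its parent. Each leaf attached at $w$ thus adds $2\gamma(w)^2$ to $h(\cT)$ and does not change $g(\cT)$.

Consider the infinitely many vertices $w$ with infinitely many descendants. Given the rest of the tree, their numbers $L_w$ of leaf children are independent $\Po(ce^{-c})$ variables. Conditionally, $g(\cT)$ is constant and $h(\cT)$ is a constant plus $2\sum_w\gamma(w)^2L_w$. L\'evy's theorem \cite{Levy} states that an almost surely convergent series of independent discrete variables has no atoms if the product of their largest point masses is zero. It applies to this series, so $Q$ has no atoms on the event that both trees are infinite.

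\emph{Step 3: the law of large numbers.} Let $I_{uv}$ indicate that $u$ and $v$ lie in the largest component of $G-uv$, and that $Q_{uv}>0$ there. This indicator is independent of the presence of $uv$. Its sums over edges and over nonedges are $\Be$ and $\Bn$.

By Steps 1 and 2, $I_{uv}$ converges, jointly with the balls, to a measurable function of $(\cT,\cT')$ with mean $\beta(c)$. Hence, for each $\varepsilon>0$, there is an indicator $I'_{uv}$, determined by balls of fixed radius around $u$ and $v$ in $G-uv$, with $\limsup\Pp(I_{uv}\ne I'_{uv})\le\varepsilon$. The sums of $I'_{uv}$ over edges and over nonedges are concentrated, by Chebyshev's inequality and the local description for four vertices. Their expected distances from $\Be$ and $\Bn$ are at most $(\varepsilon+o(1))\binom n2p$ and $(\varepsilon+o(1))\binom n2$. Letting $\varepsilon\to0$ gives both asymptotic formulae.

\emph{Step 4: positivity.} Suppose that the root has exactly one child $w$. Let $F(s)=\E_w[s^\tau;\tau<\infty]$, where $\tau$ is the hitting time of the root. This function is determined by the subtree at $w$. Since $\sum_jp_js^j=1/(1-sF(s))$,
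\[
 g(\cT)=\frac1{1-F(1)}\ge1,\qquad h(\cT)=\frac{F(1)+F'(1)}{(1-F(1))^2}.
\]
By Step 1, there is a constant $C\ge1$ such that, with positive probability, a Galton--Watson subtree has $F(1)\le1-1/C$ and $F'(1)\le C$.

For every $q$, with positive probability $w$ has exactly $q$ children, all with subtrees of this kind. If $F_1,\dots,F_q$ are their generating functions, conditioning on the first step gives $F(s)=s/(q+1-s\sum_iF_i(s))$. Therefore $F(1)\le C/q$ and
\[
 F'(1)=F(1)+F(1)^2\sum_i\bigl(F_i(1)+F_i'(1)\bigr)=O(1/q).
\]
For large $q$ we obtain $h(\cT)<1\le g(\cT)$. If both trees have this property, then $Q>0$. Thus $\beta(c)>0$.
\end{proof}

\section{Conclusion and Outlook}

Both critical windows are governed by the sign of $x_u+x_v$. Near the edge threshold, the paradoxical pairs are disjoint and their number is Poisson. Near the nonedge threshold, they are formed from a bounded number of low-scoring vertices. The location of the second window is therefore set by the supply of such vertices, and not by the expected number of pairs.

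Our results do not cover the emergence of the giant component, where $d\to1$. Some lower bound on $d$ is necessary in Theorem~\ref{thm:edges}: for fixed $d<1$, the largest component is whp a tree and has no $\kappa$-Braess edge. It remains to determine how quickly $d$ may tend to $1$ from above while $\kappa$-Braess edges still exist whp.

\end{document}
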